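\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[body={152mm, 215mm}, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diviseur}{div}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zn}{\ZZ/n\ZZ}
\newcommand{\Zp}{\ZZ/p\ZZ}
\renewcommand{\leq}{\leqslant}
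\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The class group pairing over\\ quadratic extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over an arbitrary number field $K$ and let $p\leq 7$ be a prime. We show that every homomorphism $E(K)\to\Zp$ is the composite of the class group pairing against a quadratic point with a character of the class group. So every point not divisible by $210$ yields non-trivial ideal classes in infinitely many quadratic extensions of $K$, of any prescribed signature. We deduce that, over each number field, a conjecture of Gillibert and Wuthrich on the class-invariant homomorphism holds for all but finitely many elliptic curves. Their non-vanishing theorem over imaginary quadratic fields also extends to real quadratic fields.
\end{abstract}

\section{Introduction}

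Let $E$ be an elliptic curve over a number field $K$ and let $P\in E(K)$ have prime order $p$. The dual of the isogeny $E\to E/\langle P\rangle$ has kernel $\mu_p$. Its Kummer map attaches a class $\kappa(Q)\in F^\times/F^{\times p}$ to each point $Q$ of $E$ over a finite extension $F/K$. Away from a finite set $S$ of places, the divisor of $\kappa(Q)$ is the $p$-th power of an ideal. The class of this ideal is the value at $Q$ of Taylor's class-invariant homomorphism~\cite{taylor}, and it vanishes exactly when $\kappa(Q)$ comes from an $S$-unit. Agboola~\cite{agboola} identified it with the class group pairing
$$
\langle P,Q\rangle_S\in\Cl(\OO_{F,S})
$$
of Mazur and Tate~\cite{mt}, which makes sense for all $P$, torsion or not.

Gillibert and Wuthrich~\cite[Theorem 5.1]{gw} carried this description across the bad places. They showed that the map from points to the logarithmic class group, through the Selmer group, is a logarithmic pairing $\langle P,\cdot\rangle^{\log}$ which refines $\langle P,\cdot\rangle_S$. They then asked whether this map is non-zero. Their conjecture~\cite[Remark 5.4, 1)]{gw} is that
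\begin{equation}\label{conj_eq}
\begin{minipage}{0.85\textwidth}
for infinitely many quadratic extensions $F/K$, some point $Q\in E(F)$ of infinite order satisfies $\langle P,Q\rangle^{\log}\neq 0$.
\end{minipage}
\end{equation}
For $K=\QQ$ they proved the stronger statement that $\langle P,Q\rangle_S\neq0$ over infinitely many imaginary quadratic fields~\cite[Theorem 6.1]{gw}. This is the theorem that we improve. Its proof follows Gillibert and Levin~\cite{gl} and depends on $F$ having no more units than $K$. That fails for real quadratic fields, and it fails for every $F$ once $K$ has a complex place.

Related results have been obtained in the study of a question of Agboola and Pappas~\cite{ap}. Soleng~\cite{soleng} treated points $P$ of infinite order and Gillibert~\cite{gil} treated hyperelliptic curves, both over $\QQ$ and with $F$ imaginary. Over a general $K$, the closest work is that of Dallaporta~\cite{dallaporta}. When $P\notin 2E(K)$, he uses genus theory to get non-trivial classes in the Picard groups of quadratic orders; as he notes, that method does not reach points of $2E(K)$. A statement for real quadratic fields and a generator of the Mordell--Weil group is put forward in the preprint~\cite{banerjee}, which we do not use.

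In this paper we make no assumption on $K$ or on the reduction of $E$. Let $p\in\{2,3,5,7\}$; by Mazur's theorem these are all the primes covered by~\cite[Theorem 6.1]{gw}. We prove in Theorems~\ref{main_thm} and~\ref{nonvanishing_thm} that \emph{for every homomorphism $\lambda\colon E(K)\to\Zp$ there are infinitely many quadratic extensions $F/K$ of any given signature, each with a point $Q\in E(F)$ of infinite order and a character $\chi$ of $\Cl(\OO_{F,S})$, such that}
$$
\chi\bigl(\langle P,Q\rangle_S\bigr)=\lambda(P)\qquad\text{for all }P\in E(K).
$$
In particular, every $P\notin 210E(K)$ pairs non-trivially with quadratic points. There is a version for characters of order $4$, $6$, $8$, $9$, $10$ and $12$, and we get $\gg X^{1/22}/\log X$ fields $F$ whose relative discriminant has norm at most $X$.

For torsion points, Corollary~\ref{conj_cor} shows that \emph{over each number field, conjecture~\eqref{conj_eq} holds for all but finitely many elliptic curves}. Unless $P$ has order $11$, we obtain the stronger conclusion $\langle P,Q\rangle_S\neq0$ for arbitrarily large $S$. Over $\QQ$ there are no exceptions, and the fields may be taken real as well as imaginary (Corollary~\ref{Q_cor}).

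The proof never looks at the units of $F$. We construct an unramified cyclic extension of $F$ and compute the Artin symbol of $\langle P,Q\rangle_S$ in it. The extension comes from an isogeny with constant kernel onto an auxiliary elliptic curve $B$, an idea of Mestre~\cite{mestre83} that was developed by Bilu and Gillibert~\cite{bg}. Points of $E$ and $B$ over a common quadratic field are supplied by a hyperelliptic curve due to Mestre~\cite{mestre92} and to Kuwata and Wang~\cite{kw}. What we add is the choice of $B$ congruent to $E$ at suitable primes. The hyperelliptic curve degenerates at these primes, and the reciprocity law expresses the Artin symbol in terms of the reductions of $P$ there.

The construction of $B$ needs the modular curve $X_1(n)$ to be rational, where $n$ is the order of the character. For this reason we do not settle~\eqref{conj_eq} for the finitely many remaining curves over a given field, and our main theorem says nothing about points of $2520E(K)$.

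Section~\ref{local_sec} constructs the auxiliary curve. Section~\ref{artin_sec} computes the Artin symbol. The applications to non-vanishing and to torsion points are in section~\ref{quadratic_sec}.

\subsection{Hypotheses}

Throughout, $K$ is a number field and $E/K$ is an elliptic curve. We fix the following data.
\begin{enumerate}\renewcommand{\theenumi}{(Hyp~\arabic{enumi})}\renewcommand{\labelenumi}{\theenumi}
\item An integer $n\in\{2,3,\dots,10,12\}$.
\item A finite set $S$ of places of $K$ containing the infinite places and the bad places of $E$.
\item A sign $\epsilon_v$ for each real place $v$ of $K$.
\end{enumerate}
A quadratic extension $K(\sqrt d)$ has \emph{signature $\epsilon$} if $d$ has sign $\epsilon_v$ at each real place $v$.

\subsection{Notations}

The completion of $K$ at a place $v$ is $K_v$. For finite $v$, its valuation ring is $\OO_v$ and its residue field is $k_v$. A bar denotes reduction, and $\Frob$ is the arithmetic Frobenius. For a finite extension $F/K$, we write $\OO_{F,S}$ for the ring of elements integral at all places not above $S$.

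Let $\E$ be the smooth projective model of $E$ over $\OO_{K,S}$. For $P\in E(K)$ and $Q\in E(F)$, the class $\langle P,Q\rangle_S$ is the pull-back along $-Q$ of the rigidified line bundle attached to $(P)-(O)$, see~\cite[Proposition 4.3]{gw}. The pairing is bilinear. Suppose that $\OO_{K,S}$ is principal. Then vertical divisors on $\E$ are principal, so
\begin{equation}\label{pairing_eq}
\langle P,Q\rangle_S=-[Q^*\DD],
\end{equation}
where $\DD$ is the closure in $\E$ of any divisor $D\sim(P)-(O)$ whose support avoids $Q$.

The pairing commutes with enlarging $S$, and $\langle P,Q\rangle_S$ is the image of $\langle P,Q\rangle^{\log}$, see~\cite[\S\S4.1--4.2]{gw}. Hence non-vanishing for one set $S$ implies non-vanishing of the logarithmic pairing, and of the pairing for any smaller set for which it is defined.

\section{Local information on cyclic covers}\label{local_sec}

Let $B$ be an elliptic curve over a field $L$ in which $n$ is invertible. An \emph{$n$-cover} of $B$ is an isogeny $\phi\colon A\to B$ together with an identification of its kernel with the constant group $\Zn$. A point $R$ of $B$ over an extension $L'$ of $L$ gives a character
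$$
\chi_R\colon\Gal(L'^{\,\rm sep}/L')\longrightarrow\Zn,\qquad \sigma\longmapsto\sigma R'-R',\quad\text{where }\phi(R')=R.
$$
It is additive in $R$, and it is trivial if and only if $R\in\phi(A(L'))$.

\subsection{Finite fields}

For an $n$-cover $\phi$ over a finite field $k$, define $\lambda_\phi\colon B(k)\to\Zn$ by $\lambda_\phi(R)=\chi_R(\Frob_k)$.

\begin{lem}\label{finite_lem}
Every surjection $B(k)\to\Zn$ is of the form $\lambda_\phi$. For any $n$-cover $\phi$, any finite extension $k'/k$ and any $R\in B(k')$, we have $\chi_R(\Frob_{k'})=\lambda_\phi(\Tr_{k'/k}R)$.
\end{lem}
\begin{proof}
Let $\tau$ be the Frobenius endomorphism of $B$. The Lang isogeny $\tau-1$ has kernel $B(k)$, and $\Frob_k$ acts on its fibre over $R\in B(k)$ as translation by $R$. Given a surjection $\lambda$, the induced isogeny $B/\ker\lambda\to B$ is therefore an $n$-cover with $\lambda_\phi=\lambda$.

For the second claim, let $\phi(R')=R$ and $d=[k':k]$. Then $R''=\sum_{i=0}^{d-1}\Frob_k^iR'$ lies above $\Tr_{k'/k}R$, and $\Frob_kR''-R''=\Frob_{k'}R'-R'$.
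\end{proof}

\subsection{Places prime to $n$}

\begin{lem}\label{unram_lem}
Let $\phi\colon A\to B$ be an $n$-cover over a non-archimedean local field $L$ whose residue characteristic does not divide $n$. If $R\in B(L)$ has non-singular reduction on some integral Weierstrass equation, then $\chi_R$ is unramified.
\end{lem}
\begin{proof}
The smooth locus of the equation is a group scheme with connected fibres, on which multiplication by $n$ is \'etale and surjective. So $R$ becomes divisible by $n$ over an unramified extension. Multiplication by $n$ factors through $\phi$.
\end{proof}

\subsection{Split covers}

Let $Y_n$ be the scheme over $\ZZ[1/6n]$ classifying $n$-covers $\phi\colon A\to B$ together with an equation
$$
B\colon\quad y^2=x^3+a'x+b'.
$$
It is finite \'etale over the locus where $4a'^3+27b'^2$ is invertible, hence smooth. Pulling back $dx/2y$ identifies it with the scheme classifying elliptic curves $A$ with a non-vanishing invariant differential and a point of exact order $n$. The multiplicative group acts on $Y_n$ by \emph{scaling} the differential, which replaces $(a',b')$ by $(c^4a',c^6b')$.

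We call a cover over $K_v$ \emph{split} if $A(L')\to B(L')$ is surjective for all finite extensions $L'/K_v$. This holds in the forward split case of~\cite[\S2.1]{gw}.

\begin{lem}\label{split_lem}
For every place $v$ there is a non-empty open subset of $Y_n(K_v)$ which is stable under scaling and consists of split covers. If $v$ is finite, we may ask that $|j(B)|_v$ exceed any given bound on it. If $v$ is real, we may ask that $-a'b'$ have sign $\epsilon_v$ on it.
\end{lem}
\begin{proof}
There is nothing to prove at a complex place. Otherwise write $E_q$ for the Tate curve with parameter $q\in K_v$, where $0<|q|_v<1$. Its points over any finite extension $L'$ form the group $L'^\times/q^{\ZZ}$, see~\cite[V.2 and V.3]{sil}. The map $E_{q^n}\to E_q$ induced by $z\mapsto z$ is thus a split $n$-cover, with kernel generated by $q$.

Let $v$ be finite. Consider the covers for which $B$ has split multiplicative reduction and $\ord_v j(A)=n\ord_v j(B)$. They form an open set, which is stable under scaling and contains the examples above. For such a cover write $B=E_q$, and let $d$ be the number of roots of unity in the kernel of $\hat\phi\colon B\to A$. The Tate parameter of $A$ has valuation $d^2\ord_v(q)/n$, so $d=n$. Hence $\phi$ is isomorphic, as an isogeny, to $E_{q^n}\to E_q$, and it is split. We may also restrict to small $|q|_v$.

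Let $v$ be real. Every elliptic curve over $\RR$ is isomorphic to some $E_q$ with $q$ real~\cite[Theorem V.2.3]{sil}, so split covers exist with either sign of $-a'b'$. A cover is split exactly when it is surjective on the groups of real components. This condition and the sign condition are open and stable under scaling.
\end{proof}

\subsection{The auxiliary curve}

\begin{prop}\label{aux_prop}
Suppose that $S$ contains the places dividing $6n$. Let $\Sigma$ be a finite set of places outside $S$, and let $\phi_v\in Y_n(k_v)$ be given for each $v\in\Sigma$. Then there is a point $(\phi\colon A\to B,\,a',\,b')$ of $Y_n(K)$ with the following properties.
\begin{enumerate}\renewcommand{\theenumi}{(\roman{enumi})}\renewcommand{\labelenumi}{\theenumi}
\item\label{aux1} The cover $\phi$ is split at every $v\in S$, and $-a'b'$ has sign $\epsilon_v$ at every real place $v$.
\item\label{aux2} For $v\in\Sigma$, the point lies in $Y_n(\OO_v)$ and reduces to $\phi_v$.
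\item\label{aux3} We have $a'b'\neq0$ and $j(B)\neq j(E)$.
\item\label{aux4} The curve $B$ is semistable outside $S$.
\end{enumerate}
\end{prop}
\begin{proof}
For $v\in S$, let $W_v\subset Y_n(K_v)$ be the open set of Lemma~\ref{split_lem}, with $|j(B)|_v>\max(1,|j(E)|_v)$ when $v$ is finite. For $v\in\Sigma$, let $W_v$ be the set of lifts of $\phi_v$ to $\OO_v$. It is open, and it is non-empty by Hensel's lemma. Any $K$-point lying in all the $W_v$ satisfies \ref{aux1}--\ref{aux3}.

Suppose that $n\geq5$. The generic fibre of $Y_n$ is a $\mathbf G_m$-torsor over $Y_1(n)$, and $X_1(n)\cong\PP^1_\QQ$ for our values of $n$. So it is a smooth rational surface, and weak approximation gives a point in all the $W_v$. If $A$ had additive reduction at a place $v\nmid n$, its rational subgroup of order $n$ would embed in a component group of order at most $4$. This proves~\ref{aux4}.

For $n\leq4$ we have to arrange~\ref{aux4}. The usual normal forms for $A$, with marked point $(0,0)$, identify $Y_n$ with the open set $\Delta\neq0$ of the $(\alpha,\beta)$-plane:
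\begin{center}
\begin{tabular}{c|l|l|l|c}
$n$ & $A$ & $c_4$ & $\Delta$ & $(k,l)$\\ \hline &&&&\\[-2ex]
2 & $y^2=x^3+\alpha x^2+\beta x$ & $16(\alpha^2-3\beta)$ & $16\beta^2(\alpha^2-4\beta)$ & $(2,4)$\\
3 & $y^2+\alpha xy+\beta y=x^3$ & $\alpha(\alpha^3-24\beta)$ & $\beta^3(\alpha^3-27\beta)$ & $(1,3)$\\
4 & $y^2+\alpha xy+\alpha\beta y=x^3+\beta x^2$ & $\alpha^4-16\alpha^2\beta+16\beta^2$ & $\alpha^2\beta^4(\alpha^2-16\beta)$ & $(1,2)$
\end{tabular}
\end{center}
Scaling acts by $(\alpha,\beta)\mapsto(c^k\alpha,c^l\beta)$. Outside characteristics $2$ and $3$, the only common zero of $c_4$ and $\Delta$ is $(0,0)$. So it is enough to find a pair in $\OO_K^2$ which lies in all the $W_v$ and is coprime outside $S\cup\Sigma$.

Choose $(\alpha_v,\beta_v)\in W_v$ with $\alpha_v\neq0$. By scaling, we may take these points integral at the finite places of $S$. The conditions at the finite places of $S\cup\Sigma$ then follow from congruences on $\alpha$ and $\beta$ modulo a fixed ideal $\mathfrak m$ supported on these places. Let $t$ be a large real number. Choose $\alpha\in\OO_K$ satisfying its congruence, with $\alpha=t^k\alpha_v+O(1)$ at all infinite places. Next choose $\beta\in\OO_K$ satisfying its congruence and congruent to $1$ modulo every prime outside $S\cup\Sigma$ that divides $\alpha$. These conditions on $\beta$ define a coset of an ideal containing $\alpha\mathfrak m$, so we can also require $\beta=t^l\beta_v+O(t^k)$ at all infinite places. As $k<l$, the pair $(t^{-k}\alpha,t^{-l}\beta)$ tends to $(\alpha_v,\beta_v)$ at each infinite place. Hence $(\alpha,\beta)\in W_v$ for large $t$.
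\end{proof}

\section{Artin symbols of the class group pairing}\label{artin_sec}

We say that a homomorphism $E(K)\to\Zn$ is \emph{local} if, for infinitely many good places $v$, it is the composite of reduction modulo $v$ with a surjection $E(k_v)\to\Zn$.

\begin{thm}\label{main_thm}
Let $\lambda\colon E(K)\to\Zn$ be a sum of local homomorphisms. There are infinitely many quadratic extensions $F/K$ of signature $\epsilon$ with a point $Q\in E(F)$ of infinite order and a homomorphism $\chi\colon\Cl(\OO_{F,S})\to\Zn$ such that
$$
\chi\bigl(\langle P,Q\rangle_S\bigr)=\lambda(P)\qquad\text{for all }P\in E(K).
$$
The number of such $F$ whose relative discriminant has norm at most $X$ is $\gg X^{1/22}/\log X$.
\end{thm}

The proof takes up the rest of this section.

\subsection{The choice of the data}

Write $E\colon y^2=f(x)=x^3+ax+b$. Choose finitely many generators $P_i$ of $E(K)$. For each of them, choose a $K$-rational divisor $D_i\sim(P_i)-(O)$ whose support avoids $E[2]$ and the zeros of the non-zero function $(ax+b)(2ax+3b)$. Let $\Xi$ be the set of $x$-coordinates of the geometric points in these supports.

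It is enough to prove the theorem for a larger set $S$. So we may assume the following.
\begin{itemize}
\item The set $S$ contains the places dividing $6n$, the ring $\OO_{K,S}$ is principal, and the equation of $E$ is integral with good reduction outside $S$.
\item The points in the supports of the $D_i$ are defined over extensions unramified outside $S$.
\item Every $\xi\in\Xi$ is an $S$-integer, and $a\xi+b$ and $2a\xi+3b$ are $S$-units.
\end{itemize}
Let $\DD_i$ be the closure of $D_i$ in $\E$. Its support lies in the affine part of $\E$ on which $ax+b$ is invertible.

By the definition of local homomorphisms, there is a finite set $\Sigma$ of places outside $S$, all with $\#k_v>\#\Xi$, and there are surjections $\lambda_v\colon E(k_v)\to\Zn$ such that
\begin{equation}\label{lambda_eq}
\lambda(P)=\sum_{v\in\Sigma}\lambda_v(\bar P)\qquad\text{for all }P\in E(K).
\end{equation}
By Lemma~\ref{finite_lem}, each $\lambda_v$ comes from an $n$-cover $\phi_v$ of the reduction of $E$. Proposition~\ref{aux_prop} now gives an $n$-cover $\phi$ of a curve
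$$
B\colon\quad y^2=g(x)=x^3+a'x+b'
$$
over $K$. For $v\in\Sigma$ we have $a'\equiv a$ and $b'\equiv b\pmod v$, and $\phi$ reduces to $\phi_v$. From now on, the characters $\chi_R$ refer to this cover.

\subsection{The hyperelliptic curve}

Set $N(U)=b'-bU^6$ and $M(U)=U^2(aU^4-a')$. For any $\xi$ we have
\begin{equation}\label{h_eq}
h_\xi(U):=U^6f(\xi)-g(U^2\xi)=\xi M(U)-N(U)=(a\xi+b)U^6-a'\xi U^2-b'.
\end{equation}
A common root of $M$ and $N$ would force $a'b'=0$ or $j(B)=j(E)$. So $x(U)=N(U)/M(U)$ has degree $6$, and $U^2x(U)$ is not constant. By~\eqref{h_eq}, we have $g(U^2x(U))=U^6f(x(U))$.

Let $C$ be the smooth projective curve with equation $y^2=f(x(U))$. It is geometrically irreducible, since $\PP^1$ does not dominate $E$. It carries the double cover $U\colon C\to\PP^1$ and two non-constant maps
$$
\pi\colon C\to E,\quad (U,y)\mapsto\bigl(x(U),y\bigr),\qquad\qquad
\rho\colon C\to B,\quad (U,y)\mapsto\bigl(U^2x(U),U^3y\bigr).
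$$
If $Z=(\xi,\eta)$ is a geometric point in the support of $D_i$, then $\pi^*Z$ is the sum of the points $(\theta,\eta)$, where $\theta$ runs over the six roots of $h_\xi$ with multiplicity. These roots are non-zero and come in pairs $\pm\theta$, and $\rho(-\theta,\eta)=-\rho(\theta,\eta)$. Hence
\begin{equation}\label{trace_eq}
\text{the divisor $\rho_*\pi^*D_i$ sums to $O$ in $B(K)$.}
\end{equation}

Choose a finite set $T\supset S\cup\Sigma$ such that, over $\OO_{K,T}$, the curve $B$ has good reduction, $C$ has a smooth projective model $\CC$, and $U$, $\pi$ and $\rho$ extend to finite morphisms. Put $T'=T\smallsetminus(S\cup\Sigma)$.

\subsection{The local conditions}\label{conditions_subsec}

Let $u\in K^\times$ be such that $M(u)\neq0$, no $h_\xi$ with $\xi\in\Xi$ vanishes at $u$, and $f(x(u))$ is not a square. The fibre of $C$ over $u$ is a closed point $z_u$ whose residue field is the quadratic extension $F=K\bigl(\sqrt{f(x(u))}\bigr)$. We put
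$$
Q=\pi(z_u)\in E(F),\qquad R=\rho(z_u)\in B(F),\qquad \chi=\chi_R.
$$
We impose the following conditions on $u$. Each one defines a non-empty open subset of $K_v$.

\begin{description}
\item[Real places:] We take $u$ close to $0$. Then $u^6f(x(u))=g(u^2x(u))$ is close to $g(-b'/a')=-(b'/a')^3$, which has sign $\epsilon_v$. So $F$ has signature $\epsilon$.

\item[Places in $\Sigma$:] Let $\varpi$ be a uniformiser of $K_v$, and extend $\ord_v$ to an algebraic closure. For $\xi\in\Xi$, equation~\eqref{h_eq} gives
\begin{equation}\label{simple_eq}
h_\xi(1)\equiv0,\qquad h_\xi'(1)\equiv2(2a\xi+3b)\pmod\varpi,
\end{equation}
so $h'_\xi(1)$ is a unit. For $s\in\OO_v$ we have $h_\xi(1+\varpi s)\equiv h_\xi(1)+\varpi s\,h_\xi'(1)\pmod{\varpi^2}$. This has valuation exactly $1$ for all but at most one residue class of $s$. As $\#k_v>\#\Xi$, some $s$ works for all $\xi$. We take $u\equiv1+\varpi s\pmod{\varpi^2}$, so that
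\begin{equation}\label{val_eq}
\ord_v h_\xi(u)=1\qquad\text{for all }\xi\in\Xi.
\end{equation}
Now $h_\xi(u)=M(u)\bigl(\xi-x(u)\bigr)$ and $M(u)\equiv0\pmod\varpi$. Hence $\ord_v(\xi-x(u))\leq0$, and $Q$ meets no $\DD_i$ above $v$.

\item[Places in $T'$:] We take $|u|_v$ so large that three things hold.

First, for all roots $\theta$ of the $h_\xi$, the element $1-\theta/u$ is an $n$-th power in every completion of $K(\theta)$ above $v$.

Second, $Q$ meets no $\DD_i$ above $v$. This is possible because, as $u\to\infty$, we have $ax(u)+b\to0$ if $a\neq0$, and $x(u)\to\infty$ if $a=0$.

Third, $R$ has non-singular reduction on an equation $y^2=x^3+c^4a'x+c^6b'$ for $B$ that is minimal at $v$. Indeed $B$ is semistable at $v$ and $v\nmid6$, so the singular point of the reduction, if there is one, has a non-zero $x$-coordinate. On the other hand, the coordinate $u^2x(u)=(b'-bu^6)/(au^4-a')$ of $R$ tends to $\infty$ if $b\neq0$ and to $0$ if $b=0$.
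\end{description}

The character $\chi$ is trivial at all places above $S$, because $\phi$ is split there. It is unramified at all other places by Lemma~\ref{unram_lem}. By class field theory, $w\mapsto\chi(\Frob_w)$ defines a homomorphism $\Cl(\OO_{F,S})\to\Zn$, which we also call $\chi$.

\subsection{The reciprocity law}

Fix one generator $P=P_i$, with its divisors $D=D_i$ and $\DD=\DD_i$. Write $\pi^*D=\sum_z m_z\,z$ as a sum of closed points of $C$. For a number field $L$, a character $\psi$ of its Galois group and $c\in L^\times$, let $(\psi,c)_{\mathfrak p}$ be the value of $\psi$ on the local Artin symbol of $c$ at a place $\mathfrak p$. It equals $\ord_{\mathfrak p}(c)\,\psi(\Frob_{\mathfrak p})$ at finite places where $\psi$ is unramified, and its sum over all places is zero. For $v\in T$, put
$$
J_v=\sum_z m_z\sum_{\mathfrak p\mid v}\Bigl(\chi_{\rho(z)},\,1-\frac{U(z)}{u}\Bigr)_{\mathfrak p},
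$$
where $\mathfrak p$ runs over the places of $K(z)$ above $v$.

\begin{prop}\label{recip_prop}
We have $\chi\bigl(\langle P,Q\rangle_S\bigr)=\sum_{v\in T}J_v$.
\end{prop}
\begin{proof}
A closed point $c$ of $\CC$ gives a point $\rho(c)$ of the reduction of $B$ over the finite field $k(c)$. Put $\Fr(c)=\chi_{\rho(c)}(\Frob_{k(c)})$, and extend $\Fr$ additively to zero-cycles on $\CC$.

Let $z$ be a closed point of $C$, with closure $\mathcal Z_z$ in $\CC$ and normalisation map $\nu\colon\Spec\OO_{K(z),T}\to\CC$. If $G$ is a divisor on the regular surface $\CC$ that does not contain $\mathcal Z_z$, then the intersection cycle $\mathcal Z_z\cdot G$ equals $\nu_*\nu^*G$, see~\cite[\S9.1]{liu}. Therefore
\begin{equation}\label{fr_eq}
\Fr(\mathcal Z_z\cdot G)=\sum_{\mathfrak p}\ord_{\mathfrak p}(\nu^*G)\,\chi_{\rho(z)}(\Frob_{\mathfrak p}),
\end{equation}
where $\mathfrak p$ runs over the primes of $\OO_{K(z),T}$.

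As $\pi$ is finite, the divisor $\mathcal Z=\pi^*\DD$ on $\CC$ is horizontal and equals $\sum_z m_z\mathcal Z_z$. We compute $\Fr\bigl(\mathcal Z\cdot\diviseur(1-U/u)\bigr)$ in two ways. By~\eqref{fr_eq} and Artin reciprocity in each field $K(z)$, it equals $-\sum_{v\in T}J_v$.

On the other hand, the fibres of $\CC$ are irreducible, so
$$
\diviseur(1-U/u)=\mathcal Z_{z_u}-\CC_\infty+V,
$$
where $\CC_\infty$ is the closure of the polar divisor of $U$ on $C$, and $V$ is a combination of whole fibres. We treat the three terms in turn.

The image of $\CC_\infty$ under $\pi$ lies in the closure of the zeros of $ax+b$ if $a\neq0$, and in the zero section if $a=0$. In both cases it is disjoint from $\DD$, so $\mathcal Z\cdot\CC_\infty=0$.

The intersection of $\mathcal Z$ with the fibre above a place $v\notin T$ is the reduction of $\pi^*D$. By Lemma~\ref{finite_lem}, its image under $\Fr$ is obtained by applying $\lambda_{\bar\phi}$ to the reduction of the sum of $\rho_*\pi^*D$. This vanishes by~\eqref{trace_eq}. So $\Fr(\mathcal Z\cdot V)=0$.

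Finally, the intersection product is symmetric, and~\eqref{fr_eq} applied to $z_u$ gives
$$
\Fr(\mathcal Z\cdot\mathcal Z_{z_u})=\sum_{w}\ord_w(Q^*\DD)\,\chi(\Frob_w),
$$
with $w$ running over the primes of $\OO_{F,T}$. By section~\ref{conditions_subsec}, the divisor $Q^*\DD$ has no component above $\Sigma\cup T'$. So this sum is $\chi([Q^*\DD])$, which is $-\chi(\langle P,Q\rangle_S)$ by~\eqref{pairing_eq}.
\end{proof}

\begin{lem}\label{J_lem}
We have $J_v=0$ for $v\in S\cup T'$, and $J_v=\lambda_v(\bar P)$ for $v\in\Sigma$.
\end{lem}
\begin{proof}
For $v\in S$, the characters $\chi_{\rho(z)}$ are trivial above $v$, since $\phi$ is split. For $v\in T'$, the elements $1-U(z)/u$ are local $n$-th powers.

Let $v\in\Sigma$. The characters $\chi_{\rho(z)}$ are unramified above $v$, and $u$ is a unit. Decompose $D$ over $K_v$, and let $Z=(\xi,\eta)$ be one of its closed points. The field $L=K_v(Z)$ is unramified over $K_v$. The polynomial $h_\xi$ is integral over $L$ with unit leading coefficient. By~\eqref{simple_eq} and Hensel's lemma, exactly one of its six roots is congruent to $1$, and this root $\theta$ lies in $L$. For every other root $\theta'$, the difference $u-\theta'$ is a unit, so $\theta'$ contributes nothing to $J_v$. It now follows from~\eqref{val_eq} that $\ord_v(u-\theta)=1$.

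The reductions of $B$ and $E$ have the same equation, and the point $\rho(\theta,\eta)=(\theta^2\xi,\theta^3\eta)$ reduces to $\bar Z$. Since $\phi$ reduces to $\phi_v$, Lemma~\ref{finite_lem} shows that the contribution of $Z$ is $\lambda_v(\Tr\bar Z)$, the trace being taken from the residue field of $L$ to $k_v$. Adding these contributions with the multiplicities of $D$ gives $\lambda_v(\bar P)$, because $D$ sums to $P$.
\end{proof}

\subsection{End of the proof}\label{end_subsec}

Proposition~\ref{recip_prop}, Lemma~\ref{J_lem} and~\eqref{lambda_eq} give $\chi(\langle P_i,Q\rangle_S)=\lambda(P_i)$ for every $i$. By bilinearity, the same equality holds on all of $E(K)$. Only finitely many torsion points of $E$ have degree at most $2$ over $K$, so $Q$ has infinite order for all but finitely many $u$.

It remains to count the fields. We use the following form of Hilbert's irreducibility theorem, proved in~\cite[Theorem 3.1]{bg} following Dvornicich and Zannier. Let $t$ be a non-constant function on a smooth projective geometrically irreducible curve over $K$. Fix a thin subset of $K$, a finite set $T$ of places and $\delta>0$. Consider the points at which $t$ takes a value in $K$, outside the thin set, of absolute multiplicative height at most $H$, and with $|t|_v<\delta$ for $v\in T$. Then these points generate $\gg H^{[K:\QQ]}/\log H$ distinct fields of degree $\deg t$ over $K$.

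By weak approximation, some $u_0\in K$ lies in all the open sets of section~\ref{conditions_subsec}. We apply the result just quoted to $t=U-u_0$, taking the finitely many excluded values as the thin set. This gives $\gg H^{[K:\QQ]}/\log H$ suitable fields $F$, coming from values $u$ of height $O(H)$. Up to a square, $f(x(U))$ is the polynomial $(aU^4-a')(N^3+aNM^2+bM^3)$, of degree at most $22$. So the relative discriminant of $F$ has norm $O(H^{22[K:\QQ]})$. This completes the proof of Theorem~\ref{main_thm}.\qed

\section{Quadratic extensions with non-trivial pairing}\label{quadratic_sec}

\subsection{Points that are not highly divisible}

The next lemma is well known, see~\cite{dz}.

\begin{lem}\label{lg_lem}
Let $p$ be a prime and $P\in E(K)$. If $\bar P\in pE(k_v)$ for almost all $v$, then $P\in pE(K)$.
\end{lem}
\begin{proof}
Let $G$ be the Galois group of the field generated by all $P'$ with $pP'=P$. By Chebotarev's theorem, every element of $G$ fixes some such $P'$. An element acting trivially on $E[p]$ acts on these points by a translation, so it is the identity. Hence $G$ embeds in $\mathrm{GL}_2(\mathbb F_p)$. A Sylow $p$-subgroup $G_p$ is then cyclic and fixes some $P'$. Taking the trace of $P'$ shows that $[G:G_p]\,P\in pE(K)$.
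\end{proof}

\begin{thm}\label{nonvanishing_thm}
\begin{enumerate}\renewcommand{\theenumi}{(\roman{enumi})}\renewcommand{\labelenumi}{\theenumi}
\item\label{nv1} For $n=p\in\{2,3,5,7\}$, the conclusion of Theorem~\ref{main_thm} holds for every homomorphism $\lambda\colon E(K)\to\Zp$.
\item\label{nv2} Let $P\in E(K)$. Suppose that $P\notin210E(K)$ or, more generally, that
\begin{equation}\label{local_eq}
\bar P\notin2520\,E(k_v)\quad\text{for infinitely many places }v.
\end{equation}
Then there are infinitely many quadratic extensions $F/K$ of signature $\epsilon$ with a point $Q\in E(F)$ of infinite order such that $\langle P,Q\rangle_S\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
There are only finitely many homomorphisms $E(K)\to\Zn$. So, for almost all $v$, every surjection $E(k_v)\to\Zn$ induces a local homomorphism.

\ref{nv1} If $P$ is killed by all local homomorphisms to $\Zp$, it follows that $\bar P\in pE(k_v)$ for almost all $v$. Then $P\in pE(K)$ by Lemma~\ref{lg_lem}. Hence the local homomorphisms generate the dual of $E(K)/pE(K)$.

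\ref{nv2} If $P\notin210E(K)$, then $P\notin pE(K)$ for some $p\leq7$, and~\eqref{local_eq} follows from Lemma~\ref{lg_lem}. Assume~\eqref{local_eq}. As $2520=8\cdot9\cdot5\cdot7$, for infinitely many $v$ there is a surjection $E(k_v)\to\Zn$ which does not kill $\bar P$, for some $n\in\{2,3,4,5,7,8,9\}$. One of these induces a local homomorphism $\lambda$, and $\lambda(P)\neq0$. Now apply Theorem~\ref{main_thm}.
\end{proof}

\begin{exm}
Let $E$ be the curve 11a1 and $P=(5,5)$, a point of order $5$. Example~6.2 of~\cite{gw} treats this point over imaginary quadratic fields. Let $K$ be any number field over which $E$ has no point of order $25$. Then $P\notin5E(K)$. So for any $S$ and any signature, $\langle P,Q\rangle_S$ has order $5$ for suitable points $Q$ over infinitely many quadratic extensions of $K$. The Kummer class $\kappa(Q)$ then does not come from an $S$-unit, however large the unit rank may be.
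\end{exm}

\subsection{Torsion points}

\begin{lem}\label{torsion_lem}
Let $P\in E(K)$ have prime order $p$, and let $m>1$ be a power of $p$. If $\bar P\in mE(k_v)$ for almost all $v$, then $E$ has a point of order $pm$ over $K(\mu_{pm})$.
\end{lem}
\begin{proof}
Choose a basis $e_1,e_2$ of $E[pm]$ with $me_1=P$. By Chebotarev's theorem, each Galois automorphism fixes a point of $e_1+pE[pm]$. After multiplying by a unit, it fixes a point $e_1+ye_2$ with $p\mid y$. Let $G$ be the image of the Galois group of $K(\mu_{pm})$. Its elements have determinant $1$, so each $\sigma\in G$ has the form
$$
\sigma=\begin{pmatrix}1-ty&t\\-ty^2&1+ty\end{pmatrix},\qquad t,y\in\ZZ/pm\ZZ,\quad p\mid y.
$$
In particular, an element of $G$ with upper right entry $0$ is the identity.

Choose $\sigma_0\in G$, with parameters $t_0$ and $y_0$, such that $t_0$ divides all upper right entries in $G$. Replacing $e_1$ by $e_1+y_0e_2$ does not change these entries, so we may assume that $y_0=0$. The upper right entry of $\sigma\sigma_0^j$ is $(1-ty)jt_0+t$, which vanishes for some $j$. Hence $G$ is generated by $\sigma_0$, and it fixes $e_1$.
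\end{proof}

We will use the theorem of Faltings~\cite{faltings} that a curve of genus at least $2$ has finitely many points over a number field. We will also use Merel's theorem~\cite{merel} that the torsion of elliptic curves over a fixed number field is bounded. Recall that $X_1(N)$ has genus at least $2$ for $N=13$ and for $N\geq16$.

\begin{thm}\label{torsion_thm}
Fix $K$. For all but finitely many isomorphism classes of elliptic curves $E/K$, every torsion point $P\in E(K)$ whose order is neither $1$ nor $11$ satisfies~\eqref{local_eq}. The conclusion of Theorem~\ref{nonvanishing_thm}\,\ref{nv2} then holds for $P$, for all $S$ and $\epsilon$.
\end{thm}
\begin{proof}
By Merel and Faltings, only finitely many curves over $K$ have a rational point of order $121$ or of prime order at least $13$. Discard them. Then some multiple of $P$ has prime order $p\leq7$. If~\eqref{local_eq} holds for a multiple of $P$, it holds for $P$. So we may assume that $P$ has order $p$.

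Put $m=8,9,5,7$ for $p=2,3,5,7$ respectively. If~\eqref{local_eq} fails, Lemma~\ref{torsion_lem} gives a point of order $pm\in\{16,27,25,49\}$ on $E$ over $K'=K(\mu_{pm})$. By Faltings, this leaves finitely many possibilities for $E$ over $K'$. Each of them has finitely many forms over $K$ that become isomorphic to it over $K'$.
\end{proof}

\begin{cor}\label{conj_cor}
Fix $K$. For all but finitely many isomorphism classes of elliptic curves $E/K$, statement~\eqref{conj_eq} holds for every non-zero torsion point $P\in E(K)$.
\end{cor}
\begin{proof}
By Theorem~\ref{torsion_thm}, we may suppose that $P$ has order $11$. The genus one curve $X_1(11)$ has a rational cusp whose formal neighbourhood over $\ZZ[1/11]$ classifies the Tate curve $E_{q^{11}}$ with the point $q$, see~\cite[VII]{dr}. By Siegel's theorem, all but finitely many $K$-points of $X_1(11)$ reduce to this cusp at some place $v\nmid11$. For such a point we have $(E,P)\cong(E_{q^{11}},q)$ over $K_v$, with $r=\ord_v(q)>0$.

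The component group at $v$ is $\ZZ/11r\ZZ$, and $P$ lies on the component $r$. Choose $Q_v\in E(K_v)$ on the component $1$. Apply the result quoted in section~\ref{end_subsec} to the function $x-x_0$ on $E$, with $x_0\in K$ close to $x(Q_v)$. We get infinitely many quadratic extensions $F/K$ in which $v$ splits, with a point $Q\in E(F)$ of infinite order that is close to $Q_v$ at a place $w\mid v$. The monodromy pairing of $P$ and $Q$ at $w$ is $r/11r=1/11$ in $\QQ/\ZZ$, see~\cite[\S4.4.1]{gw}. It is the image of $\langle P,Q\rangle^{\log}$ by~\cite[Proposition 4.2]{gw}, so $\langle P,Q\rangle^{\log}\neq0$.
\end{proof}

\subsection{Base fields of small degree}

\begin{cor}\label{Q_cor}
Let $E$ be an elliptic curve over $\QQ$, let $P\in E(\QQ)$ be a non-zero torsion point, and let $S$ be as in {\rm(Hyp~2)}. There are infinitely many real quadratic fields $F$, and infinitely many imaginary ones, with a point $Q\in E(F)$ of infinite order such that $\langle P,Q\rangle_S\neq0$.

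If $K$ is a quadratic field, the conclusion of Theorem~\ref{nonvanishing_thm}\,\ref{nv2} holds for every $E/K$ and every point $P\in E(K)$ of order $3$, $5$ or $7$.
\end{cor}
\begin{proof}
Over $\QQ$, Mazur's theorem~\cite{mazur} allows us to replace $P$ by a multiple of prime order $p\leq7$. We must prove~\eqref{local_eq}, so suppose that it fails. With $m$ as in the proof of Theorem~\ref{torsion_thm}, almost every $E(k_v)$ then contains a point of order $pm$.

By a theorem of Katz~\cite[Theorem 2]{katz}, if an integer $N$ divides $\#E(k_v)$ for almost all places of a number field, then $E$ is isogenous over that field to a curve whose torsion subgroup has order divisible by $N$. Over fields of degree at most $2$, torsion subgroups have order at most $24$, by~\cite{mazur,km,kamienny}. For odd $p$ we have $pm\geq25$, which is a contradiction. For $p=2$ and $K=\QQ$, pass to $\QQ(E[2])$, which has degree at most $2$. Almost all reductions over this field contain $\ZZ/2\ZZ\times\ZZ/16\ZZ$, and we get the same contradiction with $N=32$.
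\end{proof}

The imaginary case of the first statement, for $P$ of prime order, is~\cite[Theorem 6.1]{gw}.

\begin{thebibliography}{99}

\bibitem{agboola}
A.~Agboola, \emph{A geometric description of the class invariant homomorphism}, J. Th\'eor. Nombres Bordeaux \textbf{6} (1994), 273--280.

\bibitem{ap}
A.~Agboola and G.~Pappas, \emph{Line bundles, rational points and ideal classes}, Math. Res. Lett. \textbf{7} (2000), 709--717.

\bibitem{banerjee}
K.~Banerjee, \emph{Rank of elliptic curves and class groups of real quadratic fields}, arXiv:2601.15988.

\bibitem{bg}
Yu.~Bilu and J.~Gillibert, \emph{Chevalley--Weil theorem and subgroups of class groups}, Israel J. Math. \textbf{226} (2018), 927--956. Numbering as in arXiv:1606.03128.

\bibitem{dallaporta}
W.~Dallaporta, \emph{Quadratic forms and genus theory: a link with $2$-descent and an application to non-trivial specializations of ideal classes}, arXiv:2210.13045.

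\bibitem{dr}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math., vol.~349, Springer, 1973, pp.~143--316.

\bibitem{dz}
R.~Dvornicich and U.~Zannier, \emph{Local-global divisibility of rational points in some commutative algebraic groups}, Bull. Soc. Math. France \textbf{129} (2001), 317--338.

\bibitem{faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{gil}
J.~Gillibert, \emph{From Picard groups of hyperelliptic curves to class groups of quadratic fields}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3919--3946.

\bibitem{gl}
J.~Gillibert and A.~Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

\bibitem{gw}
J.~Gillibert and C.~Wuthrich, \emph{The class group pairing and $p$-descent on elliptic curves}, arXiv:1110.4232, version of October 2011.

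\bibitem{kamienny}
S.~Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem{katz}
N.~M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{km}
M.~A. Kenku and F.~Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.

\bibitem{kw}
M.~Kuwata and L.~Wang, \emph{Topology of rational points on isotrivial elliptic surfaces}, Internat. Math. Res. Notices (1993), no.~4, 113--123.

\bibitem{liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{mt}
B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35, Birkh\"auser, 1983, pp.~195--237.

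\bibitem{merel}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{mestre83}
J.-F. Mestre, \emph{Courbes elliptiques et groupes de classes d'id\'eaux de certains corps quadratiques}, J. Reine Angew. Math. \textbf{343} (1983), 23--35.

\bibitem{mestre92}
J.-F. Mestre, \emph{Rang de courbes elliptiques d'invariant donn\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 919--922.

\bibitem{sil}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer, 1994.

\bibitem{soleng}
R.~Soleng, \emph{Homomorphisms from the group of rational points on elliptic curves to class groups of quadratic number fields}, J. Number Theory \textbf{46} (1994), 214--229.

\bibitem{taylor}
M.~J. Taylor, \emph{Mordell--Weil groups and the Galois module structure of rings of integers}, Illinois J. Math. \textbf{32} (1988), 428--452.

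\end{thebibliography}

\end{document}
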